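# On the Classification of Linearizable Systems of Diffusion Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which systems $\mathbf u_t=[F(\mathbf u)\mathbf u_x]_x$, $\det F\ne0$, can be linearized. The mapping may involve derivatives of any order, finitely many potentials or pseudopotentials, and separate independent variables for each new unknown. The problem is solved for all systems of two equations, and for $n$ equations with diagonalizable $F$. For diagonalizable parabolic systems the answer is one explicit formula, which reduces to that of Sophocleous and Wiltshire when a single pair of new independent variables is used. For two equations and a single pair of variables, exactly ten classes lie outside their formula.

## 1 Introduction

The joint transport of heat and moisture in a soil [12], like the dispersal of interacting species, is governed by equations in which each flux depends on the gradients of all the unknowns. In one space dimension these read

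$$\mathbf u_t=[F(\mathbf u)\mathbf u_x]_x,\qquad \mathbf u\in\mathbb R^n,\qquad \det F\neq0. \tag{1}$$

In many applications $F$ is a product of two symmetric positive definite matrices, and so is diagonalizable with positive eigenvalues. A vector of potentials gives the auxiliary system

$$\mathbf w_x=\mathbf u,\qquad \mathbf w_t=F(\mathbf u)\mathbf u_x. \tag{2}$$

Lie symmetries of (1) are studied in [3, 16]. The scalar equation $u_t=(u^{-2}u_x)_x$ is linearized by a hodograph transformation of its auxiliary system [4]. For $n=2$, Sophocleous and Wiltshire [14] showed that an equivalence transformation of (2) leads to a linear system exactly when

$$F=a^{-2}J^{-1}\Lambda J,\qquad J=\frac{\partial(\mathbf b/a)}{\partial\mathbf u}, \tag{3}$$

where $\Lambda$ is constant and $a(\mathbf u)$, $\mathbf b(\mathbf u)$ are affine. They also linearized one system through its potential symmetries. They asked whether there are other linearizable cases, and what happens for $n$ equations.

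Kang and Qu [8] carried the equivalence method over to $n$ components. Further linearizations come from potential symmetries [6, 15], and Kang [7] classified those given by one family of hodograph-type point transformations. These works, like the general algorithms of [2, 5], fix the auxiliary system and the type of mapping in advance. The classifications in [11, 13] concern a different property, the existence of higher conservation laws or symmetries.

Here we fix neither the auxiliary system, the order of the mapping, nor the linear target. Theorem 1 gives all linearizable systems with diagonalizable $F$, for every $n$. Theorem 2 gives all linearizable systems with $n=2$. Individual systems on these lists may occur in the works just cited. To our knowledge, the general formula (17) and the completeness of the lists are new.

## 2 Equivalence and reciprocal transformations

All functions are analytic and all statements are local: we pass to a smaller open set whenever convenient. In particular, the eigenvalues of $F$ are analytic and have constant multiplicities. Two eigenvalues are *opposite* if their sum is zero. We write $F_\xi$ for the derivative of $F$ along a vector $\xi$, and $\rho'$, $\rho''$ for the gradient and Hessian of a function $\rho(\mathbf u)$.

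Since $\rho_t=(\rho'F\mathbf u_x)_x-\mathbf u_x^T\rho''F\mathbf u_x$, the function $\rho$ is conserved exactly when

$$\mathcal M\rho''=0,\qquad\text{where}\quad \mathcal MQ=QF+F^TQ. \tag{4}$$

We call such a function, real or complex, a *density*. Affine functions are densities. The eigenvalues of $\mathcal M$ are sums of two eigenvalues of $F$, so there are no other densities unless $F$ has opposite eigenvalues.

Let $F=\Lambda$ be constant. By (4), moving $\Lambda$ from one argument of the symmetric form $\rho'''$ to another changes the sign. Three moves return it to its place, so $\rho'''=0$. The densities of a linear system are therefore

$$\rho=c+\mathbf l\cdot\mathbf u+\mathbf u^TQ\mathbf u,\qquad Q=Q^T,\qquad Q\Lambda+\Lambda^TQ=0. \tag{5}$$

Take real densities $\rho_0,\dots,\rho_n$ of (1) and put

$$d\tilde x=\rho_0\,dx+\rho_0'F\mathbf u_x\,dt,\qquad \tilde u_i=\rho_i/\rho_0, \tag{6}$$

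assuming that $J=\partial\tilde{\mathbf u}/\partial\mathbf u$ is invertible. The closed form $\rho_i\,dx+\rho_i'F\mathbf u_x\,dt$ equals $\tilde u_i\,d\tilde x+\rho_0(JF\mathbf u_x)_i\,dt$. Hence $\tilde{\mathbf u}(\tilde x,t)$ satisfies a system (1) with

$$\tilde F=\rho_0^2JFJ^{-1}. \tag{7}$$

The same calculation shows that $\rho/\rho_0$ is a density of the new system whenever $\rho$ is a density of the old one. Inverses and compositions of the *reciprocal transformations* (6) are thus of the same kind. Any real density $\rho_0\neq0$ can be used: the map $\mathbf u\mapsto(1,\mathbf u)/\rho_0$ is an immersion, so $\rho_1,\dots,\rho_n$ can be chosen among $1,u_1,\dots,u_n$.

We call (6) *projective* if all the $\rho_i$ are affine. Together with rescalings of $t$, these are the equivalence transformations used in [14], and (3) is the set of projective images of linear systems. For the hyperbolic analogue see [1].

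## 3 On necessary conditions for linearization

### 3.1 Linearizing mappings

A *covering* of (1) [9] is a compatible system $s_x=A$, $s_t=B$ for finitely many new variables $s$. Here $A$ and $B$ depend on $x,t,s,\mathbf u$ and finitely many $x$-derivatives of $\mathbf u$. Let $\mathcal K$ be the field of complex-valued meromorphic functions of such arguments, with total derivatives $D_x$, $D_t$.

**Definition.** System (1) is *linearizable* if on some covering there are finitely many real functions $U_j,y_j,\tau_j$, and a vector function $r$ having all the $y_j,\tau_j$ among its components, such that:

- (a) for each $j$, the pair $y_j,\tau_j$ can serve as independent variables, and $P_jU_j=0$ for a nonzero linear differential operator $P_j(y_j,\tau_j,D_{y_j},D_{\tau_j})$;
- (b) $\mathbf u$ and $r_x$ are functions of $x,t,r$ and the $U_j$.

It is *strictly linearizable* if all the pairs $(y_j,\tau_j)$ can be taken to be the same.

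Condition (b) says that $\mathbf u$ is recovered from the solutions $U_j(y_j,\tau_j)$ by integrating ordinary differential equations. The strict notion includes every Bäcklund transformation to a determined linear system, that is, every common covering of the two systems. One takes for the $U_j$ sufficiently many derivatives of the linear unknowns, each of which satisfies a scalar linear equation by elimination. Point and contact transformations of potential systems of any generation are special cases.

Both notions are invariant under (6). To see this, add $\tilde x$ to the covering, regard $x$ as one of the variables $s$, and append $x$ to $r$.

For the rest of this section, (1) is assumed linearizable.

### 3.2 Formal waves

We perturb a general solution by three short waves. The calculus is a variable-coefficient form of the symbolic representation surveyed in [10]. The use of resonant denominators as obstructions follows Zakharov and Schulman [17].

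For a nonempty $S\subset\{1,2,3\}$, an *$S$-symbol* is a formal sum $\sigma=\sum_{d\le d_0}\sigma_d$. Each $\sigma_d$ is multilinear in vectors $\xi_k\in\mathbb C^n$, $k\in S$. Its coefficients are rational functions over $\mathcal K$ of variables $p_k$, $k\in S$, homogeneous of degree $d$. The highest nonzero $\sigma_d$ is the *leading term*, and its degree is the *order*.

One should think of $p_k^i\xi_k$ as the $i$th $x$-derivative of a solution of the variational equation $\xi_t=\ell(D_x)\xi$ of (1), where $\ell(p)=Fp^2+\cdots$. Put $p_S=\sum_{k\in S}p_k$ and

$$D_x\sigma=\sigma_x+p_S\sigma,\qquad D_t\sigma=\sigma_t+\sum_{k\in S}\sum_{i\ge0}\frac1{i!}\,\frac{\partial^i\sigma}{\partial p_k^i}\bigg|_{\xi_k\to\ell_i(p_k)\xi_k}.$$

Here $\sigma_x,\sigma_t$ denote total differentiation of the coefficients, and $\ell_i$ is $\ell$ with $D_x^i$ applied to its coefficients.

Symbols with disjoint index sets are multiplied in the usual way, and all other products of symbols are zero. Together with $\mathcal K$ they form a commutative ring. By the Leibniz rule, $D_x$ and $D_t$ are commuting derivations of this ring. Symbols are nilpotent, so analytic functions can be evaluated on it by finite Taylor sums.

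On leading terms, $D_x$ acts as $p_S$ and $D_t$ as $\sum p_k^2F^{(k)}$, where $F^{(k)}$ replaces $\xi_k$ by $F\xi_k$. An operator that acts invertibly on leading terms can be inverted degree by degree. This has three consequences.

1. The operator $D_x-M$ is invertible for every matrix $M$ over $\mathcal K$. Pseudodifferential operators $\sum_{i\le i_0}h_iD_x^i$ act on symbols.
2. For $|S|\geq2$, the operator $D_t-\ell$ is invertible. Its leading eigenvalues have the form $\sum\lambda_kp_k^2-\lambda p_S^2\ne0$, where $\lambda,\lambda_k$ are eigenvalues of $F$.
3. For $|S|\ge2$, every nonzero scalar operator $P=\sum b_{il}D_x^iD_t^l$ is invertible. Give $D_x^iD_t^l$ the *weight* $i+2l$, and let $\hat P$ be the part of $P$ of top weight. The leading eigenvalues are $\hat P(p_S,\sum\lambda_kp_k^2)$. They are nonzero because the two arguments are algebraically independent.

By the second fact, (1) has a unique solution

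$$\mathbf u^*=\mathbf u+\sum_S\chi_S,\qquad\chi_{\{k\}}=\xi_k,$$

where $\chi_S$ is a vector of $S$-symbols. By the first, $D_xs^*=A^*$ has a unique solution $s^*=s+\sum s_S$. A star on a function denotes evaluation at $\mathbf u^*,s^*$.

Compatibility of the covering shows that $Z=D_ts^*-B^*$ satisfies $D_xZ=(\partial A/\partial s)^*Z$. A nonzero component $Z_S$ with $S$ minimal would be annihilated by $D_x-\partial A/\partial s$. Hence $Z=0$, and $f\mapsto f^*$ commutes with $D_x$ and $D_t$. By construction,

$$f^*_S=f'\chi_S+\text{earlier terms}, \tag{8}$$

where $f'$ is a row of pseudodifferential operators independent of $S$. *Earlier terms* are built from the $\chi_{S'}$, $S'\subsetneq S$, by sums, products, $D_t$ and pseudodifferential operators. We write $\delta f=f'\xi_1$.

### 3.3 Poles of the interaction coefficients

Fix $j$ and omit it from the notation. The Taylor shift

$$\mathcal Tg=\sum_{i,l\geq0}\frac{(y^*-y)^i(\tau^*-\tau)^l}{i!\,l!}D_y^iD_\tau^lg$$

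is a ring automorphism. Put $f^\dagger=\mathcal T^{-1}f^*$. This map fixes all functions of $y,\tau$. For $D=D_x,D_t$ the chain rule gives

$$(Dy^*)\,\mathcal TD_yf^\dagger+(D\tau^*)\,\mathcal TD_\tau f^\dagger=Df^*=(Dy^*)(D_yf)^*+(D\tau^*)(D_\tau f)^*,$$

so $\dagger$ commutes with $D_y$ and $D_\tau$. Therefore $PU^\dagger_S=0$ for all $S$.

By (8), $U^\dagger_S=G\chi_S+\text{earlier terms}$, where $G=U'-U_yy'-U_\tau\tau'$. Restore the index and put $\omega_j=G_j\xi_1$. Using the third fact above, we obtain

$$P_j\omega_j=0,\qquad\qquad G_j\chi_S=\text{earlier terms}\quad(|S|\ge2). \tag{9}$$

Each $\delta U_j$ is a combination of $\omega_j$ and the components of $\delta r$. Applying $\delta$ to condition (b) therefore expresses $\xi_1$ and $D_x\delta r$ linearly through $\delta r$ and the $\omega_j$. We solve for $\delta r$ and find pseudodifferential operators $H_j$ with

$$\xi_1=\sum_jH_j\omega_j,\qquad\text{that is,}\qquad\sum_jH_jG_j=I. \tag{10}$$

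By (9) and (10), each $\chi_S$ with $|S|\ge2$ consists of earlier terms.

Call an $S$-symbol *admissible* if each homogeneous part is a sum of fractions whose denominators contain only powers of the $p_k$, of $p_S$, and of at most one sum $p_k+p_l$. The operations that produce earlier terms preserve this property. By induction, every $\chi_S$ is admissible.

The recursion defining $\chi_S$ shows that its order is at most zero, and that its part of degree zero is found by dropping all derivatives of $\mathbf u$. At $\mathbf u=\mathbf u_0$, these parts form the unique formal solution of (1) describing three plane waves $\exp(p_kx+p_k^2F(\mathbf u_0)t)\xi_k$ on the constant background $\mathbf u_0$. We call them the *interaction coefficients* $\chi(\xi,\eta)$ and $\chi(\xi,\eta,\zeta)$, each argument carrying its own wave number. With $p=p_1$, $q=p_2$, the first satisfies

$$p^2\chi(F\xi,\eta)+q^2\chi(\xi,F\eta)-(p+q)^2F\chi(\xi,\eta)=(p+q)(qF_\xi\eta+pF_\eta\xi). \tag{11}$$

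A change of the dependent variables replaces the coefficients by linear combinations of their products. We have proved:

**Lemma 1.** *The interaction coefficients of a linearizable system at a generic constant state are admissible, in any coordinates on the $\mathbf u$-space.*

The linearizing mapping itself was not required to be regular at constant solutions.

### 3.4 Eigenvalues

Discard the indices $j$ with $\omega_j=0$, and let $m$ be the order of $P=P_j$. If the coefficient of $D_t^m$ in $P$ were nonzero, then $P$ would act invertibly on leading terms, contrary to (9). So $dt$ is characteristic for $P$. The characteristic directions depend only on $y,\tau$. After a change of these two variables we may therefore assume that $\tau_x=0$.

Then $D_y=y_x^{-1}D_x$, and $D_\tau=\tau_t^{-1}D_t$ up to a term of weight one. If $P_j=\sum c_{il}D_y^iD_\tau^l$ has weight $w_j$, put

$$\pi_j(z)=\sum_{i+2l=w_j}c_{il}(y,\tau)z^l\neq0 .$$

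Let $L=\prod P_j$, of weight $w$. Scalar operators that are polynomial in $D_t$ and pseudodifferential in $D_x$ commute up to terms of lower weight. If $C$ is such an operator of weight $h$, it follows that $LC=C_1P_j+C_2$, with $C_2$ of weight at most $h+w-1$. Thus $LC\omega_j=C_2\omega_j$.

By (10), the order of $L^k\xi_1$ is at most $k(w-1)+\text{const}$. For large $k$ its term of degree $kw$ vanishes, which says that the matrix $\prod_j\pi_j(y_{j,x}^2F/\tau_{j,t})$ is nilpotent. So each eigenvalue $\lambda$ of $F$ satisfies, for some $j$,

$$\lambda\,y_x^2=\tau_t\,z(y,\tau),\qquad\tau_x=0, \tag{12}$$

where $z$ is a root of $\pi_j$.

Put $a=|\lambda|^{-1/2}$. The operator $a^{-1}D_x=\pm|\tau_tz|^{1/2}D_y$ preserves the set of functions of $y,\tau,\tau_t$. Suppose that an eigenvalue $\nu$ satisfies a relation (12) with the same $y,\tau$. Then all the functions $(a^{-1}D_x)^k(\nu/\lambda)$ depend only on these three quantities. If $\nu/\lambda$ were not constant, they would have differential orders $k=0,1,2,\dots$ in $\mathbf u$ and so be independent. Hence $\nu/\lambda$ is constant. This applies to $\nu=\bar\lambda$, and in the strict case to every $\nu$.

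We next show that $a$ is conserved. By (12), $a=D_xY$ with $Y=\pm|\tau_t|^{-1/2}\int|z|^{-1/2}dy$. Put

$$\rho_k=D_t^ka,\qquad Y_k=D_t^kY,\qquad v_k=\partial Y_k/\partial s .$$

Since $D_xY_k=\rho_k$ does not involve $s$, we have $D_xv_k=-v_k\,\partial A/\partial s$. Take the first linear relation $\sum_{k\le N}c_kv_k=0$ over $\mathcal K$, with $c_N=1$. Differentiating it and using minimality gives $D_xc_k=0$. Then also $\delta c_k=0$, because $D_x$ is injective on symbols.

The sum $\sum c_k\delta Y_k$ is free of $\delta s$. Hence $\sum c_k\rho_k'=D_x\circ C$ for a *differential* operator $C$. Applying the adjoint of this identity to $1$ gives

$$\sum_{k\le N}c_kE(\rho_k)=0, \tag{13}$$

where $E$ is the variational derivative.

Every term of $E(\rho_k)$ contains $2k$ differentiations. Thus $\delta E(\rho_k)=Q_k(\mathbf u)p_1^{2k}\xi_1+\cdots$, with $Q_k$ symmetric and $Q_0=a''$. Expanding the identity $E(\rho_{k+1})=E(E(\rho_k)\cdot\mathbf u_t)$ about a constant state gives $Q_{k+1}=\mathcal MQ_k$. Now apply $\delta$ to (13). The terms of degree $2N$ give $\mathcal M^Na''=0$. If $\mathcal M$ is diagonalizable or invertible, (4) follows.

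**Lemma 2.** *Let (1) be linearizable, and let $F$ be diagonalizable or have no opposite eigenvalues. Then each eigenvalue has the form $\mu a^{-2}$, with $\mu$ a constant and $a$ a real density. In the strict case one density serves for all eigenvalues.*

The density $a$ is the first canonical density of the symmetry approach [11], where its conservation is derived from the existence of higher symmetries.

## 4 On linearization of diagonalizable systems

Let $F$ be diagonalizable over $\mathbb C$, and let (1) be linearizable. Fix an eigenvalue $\lambda$. By Lemma 2 and (7), a reciprocal transformation with $\rho_0=a$ makes it constant. We work with the transformed system and write it as

$$\mathbf u_t=F\,\big(\mathbf u_{xx}+\Gamma(\mathbf u_x,\mathbf u_x)\big),\qquad 2F\,\Gamma(\xi,\eta)=F_\xi\eta+F_\eta\xi. \tag{14}$$

The first equation keeps its form under changes of $\mathbf u$ if $F$ is treated as a tensor and $\Gamma$ as a torsion-free connection $\nabla$. Let $R$ be the curvature of $\nabla$, and let $\mathcal E$ be the bundle of covectors $\theta$ with $\theta F=\lambda\theta$.

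**Two waves.** Let $\xi,\eta$ be eigenvectors with eigenvalues $\lambda_1,\lambda_2$, and let $\theta\in\mathcal E$. From (11),

$$[\lambda_1p^2+\lambda_2q^2-\lambda(p+q)^2]\,\theta\chi=(p+q)(q\,\theta F_\xi\eta+p\,\theta F_\eta\xi). \tag{15}$$

By Lemma 1, $\theta\chi$ can have poles only where $p$, $q$ or $p+q$ vanishes. The square bracket is not divisible by the square of any of these, since the eigenvalues are nonzero. So there is no pole at $p+q=0$.

The bracket is divisible by $p$ only if $\lambda_2=\lambda$. In that case extend $\theta$ to a section of $\mathcal E$ and differentiate $\theta(F-\lambda)=0$ along $\xi$. This gives $\theta F_\xi\eta=0$, so the right side is also divisible by $p$. The same holds for $q$.

Thus $\theta\chi$ is homogeneous of degree zero and has no poles, so it does not depend on $p,q$. The coefficients of $pq$ and $p^2$ in (15) give $\theta\chi=-\theta\Gamma$ and

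$$\theta F_\eta\xi=\theta F\Gamma(\eta,\xi)-\theta\Gamma(\eta,F\xi),\qquad\text{that is,}\qquad\theta\,\nabla F=0. \tag{16}$$

Hence $\nabla$ preserves $\mathcal E$.

**Three waves.** We show that $\theta R(\zeta,\eta)\xi=0$ for all eigenvectors $\xi,\eta,\zeta$. Since $\theta R(\zeta,\eta)\in\mathcal E$, we may assume that $\xi$ has eigenvalue $\lambda$. If neither $\eta$ nor $\zeta$ has this eigenvalue, the Bianchi identity gives the claim. So let $\xi,\eta,\zeta$ have eigenvalues $\lambda,\lambda,\nu$.

Choose coordinates centred at a generic point, with $\Gamma=0$ at that point. Extend $\theta$ to a section of $\mathcal E$ whose first derivatives vanish there. Then (16) and its derivative give, at the centre,

$$\theta F_X=0,\qquad\theta F_{XY}Z=\theta\,\Gamma_X\big(Y,(\lambda-F)Z\big).$$

With $\theta$ frozen at the centre, the equation for $\theta\mathbf u$ obtained from (14) therefore has no quadratic terms. Its cubic terms are $\tfrac12\theta F_{\mathbf{uu}}\mathbf u_{xx}+\lambda\theta\Gamma_{\mathbf u}(\mathbf u_x,\mathbf u_x)$. Put

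$$g_1=\theta\Gamma_\xi(\eta,\zeta),\qquad g_2=\theta\Gamma_\eta(\xi,\zeta),\qquad g_3=\theta\Gamma_\zeta(\xi,\eta),$$

so that $\theta R(\zeta,\eta)\xi=g_3-g_2$. The three-wave equation is $\Omega\,\theta\chi(\xi,\eta,\zeta)=C$, where

$$\Omega=(\lambda+\nu)p_3^2-2\lambda(p_1+p_3)(p_2+p_3),$$

$$C=2\lambda(g_1p_2p_3+g_2p_1p_3+g_3p_1p_2)+(\lambda-\nu)g_1p_3^2 .$$

If $\nu\ne-\lambda$, then $\Omega$ is irreducible, and Lemma 1 makes $C$ a constant multiple of it. The monomials $p_1p_2$ and $p_1p_3$ have equal coefficients in $\Omega$, so $g_3=g_2$.

If $\nu=-\lambda$, put $(p_1,p_2,p_3)=(1+X,1+Y,-1)$, so that $\Omega=-2\lambda XY$. Near $X=Y=0$, an admissible function has the form $h_1X^{-k}+h_2Y^{-k}$ with $h_1,h_2$ regular. Its Laurent series has no term $X^{-1}Y^{-1}$. Hence $0=C(1,1,-1)=2\lambda(g_3-g_2)$.

**The mapping.** We have shown that $\mathcal E$ is flat, so it has a basis of parallel covector fields. These are closed because $\nabla$ has no torsion. If $d\psi$ is one of them, (14) gives $\psi_t=\lambda\psi_{xx}$, so $\psi$ is a density.

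Now undo the reciprocal transformation. For the original system, $b=a\psi$ is a density and $\psi'F=\mu a^{-2}\psi'$. Repeating this for each eigenvalue, we obtain $n$ independent functions $\psi_i$ and

$$F=J^{-1}\operatorname{diag}\Big(\frac{\mu_1}{a_1^2},\dots,\frac{\mu_n}{a_n^2}\Big)J,\qquad J=\frac{\partial(\psi_1,\dots,\psi_n)}{\partial\mathbf u},\qquad\psi_i=\frac{b_i}{a_i}. \tag{17}$$

Conversely, suppose that (17) holds with real densities $a_i$ and densities $b_i$. Introduce potentials by

$$dy_i=a_i\,dx+a_i'F\mathbf u_x\,dt. \tag{18}$$

The closed form $b_i\,dx+b_i'F\mathbf u_x\,dt$ equals $\psi_i\,dy_i+\mu_i(\partial\psi_i/\partial y_i)\,dt$. So in the variables $y_i,t$,

$$\frac{\partial\psi_i}{\partial t}=\mu_i\frac{\partial^2\psi_i}{\partial y_i^2}. \tag{19}$$

The real and imaginary parts of $\psi_i$ are annihilated by the real operator $(\partial_t-\mu_i\partial_{y_i}^2)(\partial_t-\bar\mu_i\partial_{y_i}^2)$, and together they determine $\mathbf u$. The definition is satisfied with $r=(y_1,\dots,y_n,t)$.

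In the strict case all the $a_i$ can be taken equal, by Lemma 2. Choose the $\psi_i$ real or in conjugate pairs. Their real and imaginary parts, with (18), then define a reciprocal transformation to a linear system. Its inverse is built from the densities (5).

Collecting these results, we obtain:

**Theorem 1.** *Let $F$ be diagonalizable over $\mathbb C$. System (1) is linearizable if and only if $F$ has the form (17), with nonzero constants $\mu_i$, real densities $a_i$ and densities $b_i$. It is then reduced to the equations (19) by (18). Moreover:*

1. *If $F$ has no opposite eigenvalues, in particular if (1) is parabolic, then the $a_i,b_i$ are affine. Conversely, any real affine $a_i$ and affine $b_i$ for which $J$ is invertible and $F$ is real give a linearizable system.*
2. *The system is strictly linearizable if and only if it is the image of a linear system with constant matrix $\Lambda$ under (6), with $\rho_0,\dots,\rho_n$ of the form (5).*
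3. *If $F$ has no opposite eigenvalues, the system is strictly linearizable if and only if $F$ has the form (3).*

**Remark 1.** The derivation gives a finite test. For each eigenvalue, check the conclusion of Lemma 2, make the eigenvalue constant, and check that $\theta\nabla F=0$ and $\theta R=0$.

**Remark 2.** For diagonalizable $F$, higher derivatives, iterated potentials and pseudopotentials linearize nothing beyond what the potentials (18) already do.

## 5 The linearizable cases of two equations

In this section $\mathbf u=(u,v)$. Two systems are *equivalent* if they are related by a projective transformation and a rescaling of $t$ by a nonzero constant.

### 5.1 Diagonalizable matrices

Suppose that $a_1/a_2$ in (17) is not constant. The eigenvalues are then neither opposite nor complex conjugate, so the $a_i,b_i$ can be taken real and affine. The planes $\langle a_1,b_1\rangle$ and $\langle a_2,b_2\rangle$ are distinct and lie in the three-dimensional space of affine functions. They can therefore be written as $\langle\rho_0,\rho_1\rangle$ and $\langle\rho_0,\rho_2\rangle$. Transformation (6) separates the two equations, and after normalization

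$$u_t=(u^{-2}u_x)_x,\qquad v_t=\mu(v^{-2k}v_x)_x,\qquad k\in\{0,1\},\quad\mu\ne0. \tag{20}$$

By Lemma 2, these systems are not strictly linearizable.

If $a_1/a_2$ is constant, the system is a reciprocal image of a linear one. Its class is determined by $\Lambda$ and the space $W=\langle\rho_0,\rho_1,\rho_2\rangle$. If $W$ consists of affine functions, we obtain (3).

Otherwise $\operatorname{tr}\Lambda=0$, and the linear system can be taken to be one of the two in the table below. Its densities are spanned by $1,\alpha,\beta,Q$. After a translation of $\alpha,\beta$, either $W=\langle1,l,Q\rangle$ with $l$ linear, or $W=\langle\alpha,\beta,Q+c\rangle$. We normalize $l$ and $c$ by the linear symmetries of the system, including in the first row the exchange of $\alpha,\beta$ with $t\mapsto-t$. Eight cases remain.

| Linear system | $Q$ | $(\rho_0,\rho_1,\rho_2)$ |
|---|---|---|
| $\alpha_t=\alpha_{yy}$, $\beta_t=-\beta_{yy}$ | $\alpha\beta$ | $(1,\alpha,Q)$, $(1,\alpha+\beta,Q)$, $(Q,\alpha,\beta)$, $(Q+1,\alpha,\beta)$ |
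| $\alpha_t=-\beta_{yy}$, $\beta_t=\alpha_{yy}$ | $\alpha^2+\beta^2$ | $(1,\alpha,Q)$, $(Q,\alpha,\beta)$, $(Q+1,\alpha,\beta)$, $(Q-1,\alpha,\beta)$ |

These are inequivalent to each other and to linear systems. Indeed, an equivalence would induce a reciprocal transformation between two linear systems. Its density $\rho_0$ is constant by (7), so it preserves the flat connection (14) and is affine. It must match the spaces $W$, and the matrices $\Lambda$ up to a factor. The entries are then distinguished by:

- whether the eigenvalues are real;
- whether $1\in W$;
- whether $dl$ is an eigencovector;
- whether $c$ vanishes and, in the second row, its sign.

### 5.2 Jordan blocks

Suppose that (1) is linearizable and $F$ is not diagonalizable. There are no opposite eigenvalues, so by Lemma 2 an equivalence makes the eigenvalue equal to $1$. Then $F=I+e\theta$, where $e$ is a column, $\theta$ is a row and $\theta e=0$. Choose $f$ with $\theta f=1$. We first show that the direction of $e$ is constant.

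Put $\Delta=D_t-D_x^2$ and $\zeta=D_x^{-1}\xi_1=\sigma_1e+\sigma_2f$. The variational equation is $\Delta\zeta=e\theta D_x^2\zeta+F_{D_x\zeta}\mathbf u_x$. Every $\{1\}$-symbol is a unique combination of $\sigma_1,\sigma_2$ with pseudodifferential coefficients. Regrade these symbols by giving $\sigma_1$ order $0$ and $\sigma_2$ order $-\frac12$. Up to terms of lower order,

$$\Delta\sigma_1=D_x^2\sigma_2,\qquad\Delta\sigma_2=c\,D_x\sigma_1,\qquad c=2\,\theta D_xe+(\theta\,\partial_ee)(\theta\mathbf u_x).$$

Thus $\Delta$ raises the order by at most $\frac32$, and $\Delta^2$ acts on leading terms as $cD_x^3$.

Take an index $j$ for which (12) holds. Since $\lambda=1$, the functions $y,\tau,\tau_t$ satisfy a closed system of ordinary differential equations in $x$. Their variations are annihilated by an operator $D_x-M$, so $\delta y=\delta\tau=0$. It follows that $P_j=\sum b_{il}D_x^i\Delta^l$ with $\delta b_{il}=0$.

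Give $\Delta$ the weight $\frac32$. The part of $P_j$ of top weight acts on leading terms as $\pi(c)D_x^i$ or $\pi(c)D_x^i\Delta$, where $\pi$ is a nonzero polynomial over the field $\ker\delta$. Since $P_j\omega_j=0$ and $\omega_j\ne0$, we get $c\,\pi(c)=0$. Applying $\delta$ to the minimal equation of $c$ over $\ker\delta$ gives $\delta c=0$.

As $c$ is a linear form in $\mathbf u_x$, this forces $c=0$. Setting $\mathbf u_x=e$ gives $\theta\,\partial_ee=0$, and then $\theta\,\partial_Xe=0$ for every $X$. So $e$ has constant direction. In suitable linear coordinates the system is

$$u_t=u_{xx},\qquad v_t=[v_x+\kappa(u,v)u_x]_x .$$

We now apply Lemma 1. Take $f=(1,0)^T$ and $e=(0,1)^T$, so that $Ff=f+\kappa e$. The interaction coefficients are multiples of $e$, and we treat them as scalars. With $\gamma=\kappa_u+\frac12\kappa\kappa_v$, equation (11) gives

$$\chi(e,e)=0,\qquad\chi(f,e)=-\kappa_v\frac{p+q}{2q},\qquad\chi(f,f)=-\gamma\frac{(p+q)^2}{2pq}.$$

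Let $\varepsilon_1,\varepsilon_2,\varepsilon_3$ be the elementary symmetric polynomials in $p_1,p_2,p_3$. For arguments $\xi_k\in\{e,f\}$, the three-wave equation is

$$-2\varepsilon_2\chi+\kappa\sum_kp_k^2\,\chi|_{\xi_k\to e}=\varepsilon_1\sum_kp_k\big[\kappa_{\xi_l\xi_m}+\kappa_v\chi(\xi_l,\xi_m)\big].$$

Both sums run over the $k$ with $\xi_k=f$, and $\{k,l,m\}=\{1,2,3\}$. By Lemma 1, the irreducible polynomial $\varepsilon_2$ cannot occur in a denominator of $\chi$.

First, $\chi(e,e,e)=0$ and $-2\varepsilon_2\chi(f,e,e)=\varepsilon_1p_1\kappa_{vv}$. Hence $\kappa_{vv}=0$ and $\chi(f,e,e)=0$. Next,

$$-2\varepsilon_2\chi(f,f,e)=\varepsilon_1(p_1+p_2)\big(\kappa_{uv}+\tfrac12\kappa_v^2\big)-\kappa_v^2\varepsilon_1\varepsilon_2/p_3 .$$

Hence $2\kappa_{uv}+\kappa_v^2=0$ and $\chi(f,f,e)=\kappa_v^2\varepsilon_1/(2p_3)$. Finally, the identity $\sum p_k^2(p_l+p_m)^2=2\varepsilon_2^2-2\varepsilon_1\varepsilon_3$ gives

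$$-2\varepsilon_2\chi(f,f,f)=\varepsilon_1^2(\kappa_{uu}+\kappa_u\kappa_v)-\gamma\kappa_v\varepsilon_1\varepsilon_2^2/\varepsilon_3 .$$

Hence $\kappa_{uu}+\kappa_u\kappa_v=0$.

These three conditions say that $\kappa=g(u)v+h(u)$, with $2g'+g^2=0$ and $h''+gh'=0$. Therefore

$$\kappa=c_1u+c_2\qquad\text{or}\qquad\kappa=\frac{2v+c_1u+c_2}{u-c_0}.$$

Affine changes of $u,v$ reduce the nonconstant cases to

$$u_t=u_{xx},\qquad v_t=v_{xx}+(u^2)_{xx}, \tag{21}$$

$$u_t=u_{xx},\qquad v_t=[v_x+2vu_x/u]_x. \tag{22}$$

Both are strictly linearizable in the variables $x,t$. Let $w,z$ be the potentials of $u,v$ in (2). For (21), the identity $\Delta(w^2/2)=-u^2$ shows that $V=v+u^2+wu_x$ satisfies $V_t=V_{xx}$. For (22), we have $z_t=z_{xx}+2z_xu_x/u$. So $V=uz$ satisfies $V_t=V_{xx}$, and $v=(V/u)_x$.

By (7), a projective transformation between systems with constant eigenvalues is affine. The matrix $F$ is affine and nonconstant in (21), and is not affine in (22). These two systems are therefore inequivalent to each other and to linear systems. This completes the proof of:

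**Theorem 2.** *A system (1) of two equations is strictly linearizable if and only if it has the form (3) or is equivalent to one of ten systems: (21), (22) and the eight defined by the table. These ten are pairwise inequivalent, and none has the form (3). Up to equivalence, the only other linearizable systems are (20).*

**Remark 3.** The additional system of [14, Section 5], with $F=u^{-2}\operatorname{diag}(-1,1)$, belongs to the first entry of the table.

## 6 Examples of linearizing mappings

**Example 1.** For $n=3$, take positive $\mu_i$ in (17) and

$$(a_1,b_1)=(1,u_1),\qquad(a_2,b_2)=(u_2,u_3),\qquad(a_3,b_3)=(1+u_2,\;u_1+u_3).$$

Then $\det J=(\psi_3-\psi_2)/(a_2a_3)$, and the system is parabolic. The ratios of its eigenvalues are not constant, so it is not of the form (3). No projective transformation splits it into three scalar equations, since $\rho_0$ would have to lie in all three planes $\langle a_i,b_i\rangle$.

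Nevertheless it can be solved. Let $W_i(y,t)$ satisfy $\partial_tW_i=\mu_i\partial_y^2W_i$. Integration of (18) and (19) gives the general solution $\mathbf u=\mathbf w_x$ in the implicit form

$$w_1=W_1(x,t),\qquad w_3=W_2(w_2,t),\qquad w_1+w_3=W_3(x+w_2,t).$$

**Example 2.** The entry $(Q,\alpha,\beta)$ in the first row of the table gives

$$u_t=-[(uv)^{-2}u_x]_x,\qquad v_t=[(uv)^{-2}v_x]_x .$$

It is taken to $\alpha_t=\alpha_{yy}$, $\beta_t=-\beta_{yy}$ by

$$dy=uv\,dx+(uv)^{-2}(uv_x-vu_x)\,dt,\qquad\alpha=1/v,\qquad\beta=1/u.$$

**Example 3.** System (21) extends to

$$\mathbf u_t=\Lambda_1\mathbf u_{xx},\qquad\mathbf v_t=[\Lambda_2\mathbf v_x+B(\mathbf u,\mathbf u_x)]_x,$$

where $\Lambda_1,\Lambda_2$ are unipotent matrices of any sizes and $B$ is any bilinear map. Let $\mathbf u^{(k)}$, $k\in\mathbb Z$, denote the derivatives and iterated potentials of $\mathbf u$, with $\mathbf u^{(k)}_t=\Lambda_1\mathbf u^{(k+2)}$. Represent a bilinear term $C(\mathbf u^{(k)},\mathbf u^{(l)})$ by $Cp^kq^l$.

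Then $D_t-\Lambda_2D_x^2$ acts as $-2pq$ plus a nilpotent operator, so it is invertible on Laurent polynomials. Hence some finite sum $V$ of such terms satisfies $(D_t-\Lambda_2D_x^2)V=D_xB(\mathbf u,\mathbf u_x)$. The difference $\mathbf v-V$ obeys a linear system, so every member of this family is strictly linearizable.

## 7 Conclusion

Both questions raised in [14] now have answers. For two equations the cases found there are not the only ones, and Theorem 2 lists all of them. For $n$ equations with diagonalizable $F$, the linearizable systems are exactly (17). Among diagonalizable parabolic systems, (3) is complete when all unknowns share the same new independent variables.

We have not treated singular $F$, or mappings that need infinitely many nonlocal variables. The case of non-diagonalizable $F$ with $n\ge3$ also remains open. Lemma 1 applies to it, and so does Lemma 2 when the system is parabolic. Example 3 shows that a classification for all $n$ would have to contain arbitrary bilinear maps as parameters.
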